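\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\def\C{{\mathbb C}}
\def\N{{\mathbb N}}
\def\Z{{\mathbb Z}}
\def\R{{\mathbb R}}
\def\K{{\mathbb K}}
\def\uu{{\mathfrak u}}
\def\leq{\leqslant}
\def\geq{\geqslant}

\begin{document}

\title{On Shkarin's theorem about the spectrum of\\ frequently hypercyclic operators}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Shkarin proved that a quasinilpotent perturbation of the identity is
never frequently hypercyclic, even in the sense of upper density, and
deduced that frequently hypercyclic operators have perfect spectrum.
We derive the first result from the binomial formula and the fact that
the number of roots of a non-zero polynomial is at most its degree. No
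entire functions are involved. The same few lines cover all unimodular
multiples of the identity, so the second result follows without any
theorem on rotations or powers of hypercyclic operators.
\end{abstract}

\section{Introduction}

Throughout, $\K$ is $\R$ or $\C$, $\N=\{1,2,\dots\}$ and
$\Z_+=\N\cup\{0\}$. Banach spaces are over $\K$ and different from
$\{0\}$. We write $X^*$ for the dual of $X$ and $L(X)$ for the set of
bounded operators on $X$. An operator $Q\in L(X)$ is {\it
quasinilpotent} if $\|Q^k\|^{1/k}\to0$. The {\it upper density} of
$A\subseteq\Z_+$ is
$$
\limsup_{N\to\infty}\frac{|A\cap[0,N)|}{N},
$$
and its {\it lower density} is the corresponding lower limit.

\medskip

\noindent{\bf Definition 1.} \ A vector $x$ of a topological vector
space $X$ is {\it $\uu$-frequently hypercyclic} for a continuous linear
map $T:X\to X$ if $\{n\in\Z_+:T^nx\in U\}$ has positive upper density
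whenever $U\subseteq X$ is open and non-empty. When such a vector
exists, the same name is given to $T$. Using lower density instead, one
gets the stronger notion of {\it frequent hypercyclicity}.

\medskip

Bayart and Grivaux \cite{bagri} asked whether frequently hypercyclic
operators exist on all separable Banach spaces of infinite dimension.
Shkarin \cite{shk} showed that they do not, by means of the following
three theorems. The purpose of this note is to give them a simpler
proof.

\begin{theorem}\label{main}
Let $Q$ be a quasinilpotent operator on a real or complex Banach space
and let $z\in\K$, $|z|=1$. Then $zI+Q$ is not $\uu$-frequently
hypercyclic, and hence not frequently hypercyclic.
\end{theorem}

For $z=1$ this is the main result \cite[Theorem~1.1]{shk}. The general
case is \cite[Theorem~4.2]{shk}, and it is what the two applications
require.

\begin{theorem}\label{spec}
No point of the spectrum of a $\uu$-frequently hypercyclic operator on
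a complex Banach space is isolated.
\end{theorem}

An operator is {\it strictly singular} if it is bounded below on no
infinite dimensional subspace.

\begin{theorem}\label{few}
Suppose that every operator on a real or complex Banach space $X$ is
the sum of a scalar multiple of $I$ and a strictly singular operator.
Then no $T\in L(X)$ is $\uu$-frequently hypercyclic.
\end{theorem}

The hypothesis of Theorem~\ref{few} is met by every complex
hereditarily indecomposable space and by the real space of Gowers and
Maurey \cite{gm}; see the discussion in \cite[Section~1]{shk}.

The proof of Theorem~\ref{main} in \cite{shk} has two stages. For
$T=I+Q$ and a real functional $f$, the sequence $f(T^nx)$ is
interpolated by its Newton series. This series is shown to be an entire
function of exponential type zero, and Jensen's formula then limits the
number of its sign changes. The passage to other values of $z$ is made
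through theorems on rotations and powers of $\uu$-frequently
hypercyclic operators, which depend on results of Le\'on-Saavedra and
M\"uller \cite{lm} and of Bourdon and Feldman \cite{bf}. The later
treatments and extensions known to us, in \cite[Lemma~9.38]{gp} and
\cite{beise,cm1,cm2}, also rest on counting zeros of entire functions
of exponential type.

We keep Shkarin's plan, which is to define an open set by conditions on
$f(y)$ and $f(Ty)$ and to convert each visit to it into a real zero by
means of the Newton series. Two changes are made. First, to follow an
orbit up to time $N$ we cut the series at degree $\delta N$, with
$\delta>0$ arbitrarily small. The error at the integers $0,\dots,N$ is
at most $1$ for large $N$, so only the roots of a polynomial have to be
counted. This replaces the complex analysis. Second, we let the modulus
of $f(T^nx)$ oscillate, rather than its sign. The modulus is unaffected
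by the factor $z^n$, and so the second stage disappears. (Unimodular
exponential factors are also divided out by Beise \cite{beise}, who
then works with real and imaginary parts of entire functions.) The
deductions in Section~\ref{s3} are the standard ones, essentially as in
\cite{shk}, and are included for completeness.

\section{Proof of Theorem~\ref{main}}\label{s2}

Given a linear operator $T$ and a linear functional $f$ on a vector
space $X$ over $\K$, put
\begin{equation}\label{U}
U=\{y\in X:|f(y)|<1\ \text{ and }\ |f(Ty)|>3\}.
\end{equation}

\begin{lemma}\label{count}
Let $x\in X$, $z\in\K$, $|z|=1$ and $c_k=f((T-zI)^kx)$. Suppose that
$N\in\N$ and a real number $d\geq0$ satisfy $|c_k|\leq2^{-N}$ for all
$k>d$. Then $T^nx\in U$ for at most $2d$ integers $n\in[0,N)$.
\end{lemma}

\begin{proof}
Consider the polynomial
$$
p(t)=\sum_{0\leq k\leq d}z^{-k}c_k\binom tk,\qquad\text{where}\quad
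\binom tk=\frac{t(t-1)\cdots(t-k+1)}{k!}.
$$
Expanding $T^n=(zI+(T-zI))^n$ by the binomial formula, we get, for
$0\leq n\leq N$,
$$
|z^{-n}f(T^nx)-p(n)|
=\Bigl|\sum_{d<k\leq n}z^{-k}c_k\binom nk\Bigr|\leq 2^{-N}2^n\leq1.
$$
Hence $|p(n)|<2<|p(n+1)|$ whenever $n<N$ and $T^nx\in U$. For real $t$,
the function $|p(t)|^2-4$ is a real polynomial of degree at most $2d$.
For each such $n$ it is negative at $n$ and positive at $n+1$, so it is
not identically zero and has a root in $(n,n+1)$. Thus there are at
most $2d$ such $n$.
\end{proof}

The next statement also contains the local result
\cite[Theorem~2.1]{shk}.

\begin{theorem}\label{local}
Let $T$ be a continuous linear operator and $f\neq0$ a continuous
linear functional on a topological vector space $X$ over $\K$. Let
$x\in X$ and $z\in\K$, $|z|=1$, be such that the numbers
$c_k=f((T-zI)^kx)$ satisfy $|c_k|^{1/k}\to0$. Then $x$ is not
$\uu$-frequently hypercyclic for $T$.
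\end{theorem}

\begin{proof}
We may assume that the orbit of $x$ is dense, so that the sequence
$|f(T^nx)|$ is dense in $[0,\infty)$. If $f\circ T$ vanished on
$\ker f$, it would equal $\mu f$ for some $\mu\in\K$, and this sequence
would be the monotone sequence $|\mu|^n|f(x)|$. So there is $y$ with
$f(y)=0\neq f(Ty)$. Large multiples of $y$ lie in the open set $U$ of
(\ref{U}), which is therefore non-empty.

Fix $\delta>0$. For all large $k$ we have $|c_k|\leq2^{-k/\delta}$.
Hence, once $N$ is large, $|c_k|\leq2^{-N}$ for every $k>\delta N$. By
Lemma~\ref{count} with $d=\delta N$, the set $\{n\in\Z_+:T^nx\in U\}$
has upper density at most $2\delta$. As $\delta$ is arbitrary, its
upper density is $0$.
\end{proof}

If $T=zI+Q$ is as in Theorem~\ref{main}, take any non-zero $f\in X^*$.
Since $|f(Q^kx)|\leq\|f\|\|Q^k\|\|x\|$, Theorem~\ref{local} applies to
every $x\in X$. This proves Theorem~\ref{main}.

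\section{Proof of Theorems~\ref{spec} and~\ref{few}}\label{s3}

The restriction $|z|=1$ is removed by a familiar argument, which goes
back to Kitai \cite{kitai}.

\begin{lemma}\label{anyz}
If $Q$ is a quasinilpotent operator on a Banach space and $z\in\K$,
then $T=zI+Q$ is not $\uu$-frequently hypercyclic.
\end{lemma}

\begin{proof}
By Theorem~\ref{main} we may assume that $|z|\neq1$. The spectrum of
$T$, or of its complexification when $\K=\R$, is $\{z\}$. If $|z|<1$,
the spectral radius formula gives $\|T^n\|\to0$. If $|z|>1$, it gives
$\|T^{-n}\|\to0$, whence $\|T^nx\|\geq\|x\|/\|T^{-n}\|\to\infty$ for
$x\neq0$. In neither case is there a dense orbit.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{spec}]
Let $x$ be $\uu$-frequently hypercyclic for $T\in L(X)$, and suppose
that $z$ is isolated in $\sigma(T)$. The Riesz decomposition theorem
provides a bounded projection $P$, commuting with $T$, onto a closed
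subspace $Y\neq\{0\}$ such that $S=T|_Y$ has spectrum $\{z\}$. Thus
$S-zI$ is quasinilpotent. If $V\subseteq Y$ is non-empty and open in
$Y$, then $P^{-1}(V)$ is non-empty and open in $X$, and $S^nPx\in V$
exactly when $T^nx\in P^{-1}(V)$. So $Px$ is $\uu$-frequently
hypercyclic for $S$, contrary to Lemma~\ref{anyz}.
\end{proof}

For Theorem~\ref{few} we use two classical facts
\cite[Section~2.c]{lt}. Strict singularity is preserved by sums and by
composition with bounded operators. If $S$ is strictly singular and
$w\neq0$, then $S-wI$ is a Fredholm operator of index $0$.

\begin{proof}[Proof of Theorem~\ref{few}]
Let $T=zI+S$, with $S$ strictly singular, and let $x$ have a dense
$T$-orbit. By Lemma~\ref{anyz} it is enough to show that $S$ is
quasinilpotent. Write $X_\C$ and $S_\C$ for $X$ and $S$ if $\K=\C$, and
for their complexifications if $\K=\R$. In the latter case $S_\C$ is
the real operator $S\oplus S$, so it is strictly singular over $\R$ by
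the first fact, and therefore over $\C$.

Suppose that $0\neq w\in\sigma(S_\C)$. By the second fact, the range of
$S_\C-wI$ is closed and proper, so it is annihilated by some non-zero
$g\in X_\C^*$. As $X$ spans $X_\C$, the continuous function $|g|$ maps
$X$ onto $[0,\infty)$. But $|g(T^nx)|=|z+w|^n|g(x)|$ is monotone, and
so is not dense in $[0,\infty)$. This contradiction gives
$\sigma(S_\C)=\{0\}$, and $S$ is quasinilpotent.
\end{proof}

\section{Concluding remarks}

{\bf 1.} \ Replacing upper density in Definition~1 by the upper Banach
density $\lim_{N}\sup_m|A\cap[m,m+N)|/N$ gives the weaker notion of
{\it reiterative hypercyclicity}. Cardeccia and Muro \cite{cm2}
extended Theorems~\ref{main} and~\ref{spec} to this setting. They
combined Shkarin's argument with a rotation theorem and a passage to
the bidual. Since Lemma~\ref{count} involves only finitely many steps
of an orbit, it yields their extension directly.

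\begin{proposition}\label{unif}
Let $Q\neq0$ be a quasinilpotent operator on a Banach space $X$ and let
$T=zI+Q$, where $|z|=1$. Then there is a non-empty open set
$V\subseteq X$ such that $\{n\in\Z_+:T^nx\in V\}$ has upper Banach
density $0$ for every $x\in X$.
\end{proposition}

\begin{proof}
As $T$ is not a scalar multiple of $I$, there is $y$ such that $y$ and
$Ty$ are linearly independent. Choose $f\in X^*$ with $f(y)=0$ and
$f(Ty)=4$, and choose $R>\|y\|$. With $U$ as in (\ref{U}), the open set
$V=\{v\in U:\|v\|<R\}$ contains $y$. Fix $\delta>0$. For all large $N$,
$$
|f(Q^kv)|\leq R\|f\|\|Q^k\|\leq2^{-k/\delta}\leq2^{-N}
\qquad\text{for all }v\in V\text{ and }k>\delta N.
$$
If a block of $N$ consecutive integers contains some $n$ with
$T^nx\in V$, let $m$ be the least one and apply Lemma~\ref{count} to
the vector $T^mx\in V$, with $d=\delta N$. It follows that the block
contains at most $2\delta N$ such $n$.
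\end{proof}

Since $zI$ itself has no dense orbit, Theorem~\ref{main} holds for
reiterative hypercyclicity. The proofs in Section~\ref{s3} then give
Theorems~\ref{spec} and~\ref{few} for this notion as they stand.

\medskip

\noindent{\bf 2.} \ If in Theorem~\ref{local} we only know that
$r=\limsup|c_k|^{1/k}$ lies in $(0,1)$, the proof still works for every
$\delta>1/\log_2(1/r)$. The visits to $U$ then have upper density at
most $2/\log_2(1/r)$. For sign changes, Jensen's formula gives a bound
of the better order $r$ as $r\to0$; see the computation in \cite{cm1}.
The theorems above need only a bound that tends to $0$ with $r$.

\small

\begin{thebibliography}{99}

\bibitem{bagri} F.~Bayart and S.~Grivaux, \it Frequently hypercyclic
operators, \rm Trans. Amer. Math. Soc. {\bf 358} (2006), 5083--5117.

\bibitem{beise} H.-P.~Beise, \it On the intersection of the spectrum of
frequently hypercyclic operators with the unit circle, \rm
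arXiv:1312.7465.

\bibitem{bf} P.~Bourdon and N.~Feldman, \it Somewhere dense orbits are
everywhere dense, \rm Indiana Univ. Math. J. {\bf 52} (2003), 811--819.

\bibitem{cm1} R.~Cardeccia and S.~Muro, \it Arithmetic progressions and
chaos in linear dynamics, \rm arXiv:2003.07161.

\bibitem{cm2} R.~Cardeccia and S.~Muro, \it Frequently recurrence
properties and block families, \rm arXiv:2204.13542.

\bibitem{gm} W.~T.~Gowers and B.~Maurey, \it The unconditional basic
sequence problem, \rm J. Amer. Math. Soc. {\bf 6} (1993), 851--874.

\bibitem{gp} K.-G.~Grosse-Erdmann and A.~Peris, \it Linear chaos, \rm
Universitext, Springer, London, 2011.

\bibitem{kitai} C.~Kitai, \it Invariant closed sets for linear
operators, \rm Thesis, University of Toronto, 1982.

\bibitem{lm} F.~Le\'on-Saavedra and V.~M\"uller, \it Rotations of
hypercyclic and supercyclic operators, \rm Integral Equations Operator
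Theory {\bf 50} (2004), 385--391.

\bibitem{lt} J.~Lindenstrauss and L.~Tzafriri, \it Classical Banach
spaces I, \rm Springer, Berlin, 1977.

\bibitem{shk} S.~Shkarin, \it On the spectrum of frequently hypercyclic
operators, \rm Proc. Amer. Math. Soc. {\bf 137} (2009), 123--134;
arXiv:1209.1221.

\end{thebibliography}

\end{document}
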